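\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\usepackage[nobysame]{amsrefs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MProx}{MProx}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Multiply Xiong chaotic sets of full dimension]
{A short construction of multiply Xiong chaotic sets of full
Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of two theorems of Li, L\"u and Xiao: in the
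full shift over finite symbols and in the Gauss system, each multiply
proximal cell contains a multiply Xiong chaotic set whose Hausdorff
dimension is full in every non-empty open set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a topological dynamical system $(X,T)$ consists of a metric
space $(X,\rho)$ and a continuous map $T\colon X\to X$. A set
$S\subset X$ is called scrambled when, for all $x\neq y$ in $S$, the
sequence $\rho(T^nx,T^ny)$ has lower limit zero and positive upper
limit. Hausdorff dimension is one way of measuring how large such sets
can be. In \cite{LL17}, for instance, Liu and Li showed that the Gauss
map has a scrambled set of dimension one.

A stronger form of chaos goes back to Xiong and Yang \cite{XY91}, who
asked that every continuous map from a subset of the chaotic set into
$X$ be a pointwise limit of iterates of $T$. In \cite{X95}, Xiong found
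a set of this kind in the full shift over finite symbols which has
\emph{full Hausdorff dimension everywhere}, meaning that its
intersection with each non-empty open set has dimension $\dimh(X)$.
Countable alphabets were treated by Wu and Tan in \cite{WT07}.
Analogues for topological entropy are due to Lau and Shu, to Xiao, and
most recently to Zhang; we rely on \cite{Z26} for an account of these.

In \cite{LLX}, motivated by \cite{HLYZ17}, Li, L\"u and Xiao considered
several iterates at once. A set $C\subset X$ with more than one point
is \emph{multiply Xiong chaotic} if, whenever $d\in\N$, $A\subset C$
and $g_1,\dotsc,g_d\colon A\to X$ are continuous, one can find positive
integers $n_1<n_2<\dotsb$ with
\[
\lim_{m\to\infty}T^{j\cdot n_m}x=g_j(x)
\qquad\text{for all $x\in A$ and $1\leq j\leq d$.}
\]
The \emph{multiply proximal cell} of a point $z\in X$ is
\[
\MProx(z,T)=\Bigl\{x\in X\colon
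\liminf_{n\to\infty}\max_{1\leq j\leq d}
\rho(T^{j\cdot n}x,T^{j\cdot n}z)=0\text{ for every }d\in\N\Bigr\}.
\]
The purpose of this note is to give a simpler proof of the two main
results of \cite{LLX}.

\begin{thm}\label{main1}
Let $(\Sigma_N,\sigma)$ be the full shift over $N\geq2$ symbols and let
$z\in\Sigma_N$. Then some multiply Xiong chaotic subset of
$\MProx(z,\sigma)$ has full Hausdorff dimension everywhere.
\end{thm}

By the Gauss system we mean the map $T(x)=1/x-\lfloor 1/x\rfloor$
acting on $[0,1)\setminus\Q$, with the Euclidean metric.

\begin{thm}\label{main2}
Let $([0,1)\setminus\Q,T)$ be the Gauss system and let
$z\in[0,1)\setminus\Q$. Then some multiply Xiong chaotic subset of
$\MProx(z,T)$ has full Hausdorff dimension everywhere.
\end{thm}

The proof in \cite{LLX} inserts recursively defined blocks into the
points of a seed set, and then places a modified piece of the resulting
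set in each cylinder. For the Gauss system it also needs a variant of
Jarn\'{\i}k's theorem \cite{J28} on bounded partial quotients and a
H\"older estimate for the map that deletes the blocks. The recent
construction in \cite{Z26} also starts from a seed set and inserts
blocks.

None of these steps is needed here. We define the chaotic set by a
single formula, \eqref{eq:C}, which prescribes the orbit of a point at
the times $k!,2\cdot k!,\dotsc$ in terms of its own first symbols. The
formula is imposed only for large $k$, which makes the set large in
every cylinder. The remaining symbols are left completely free, and in
the Gauss system they are drawn according to Lebesgue measure. One
application of the mass distribution principle then gives dimension
one in both systems.

The idea of running through all maps between words along a sparse set
of positions is Xiong's \cite{X95}, and its use along arithmetic
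progressions comes from \cite{LLX}. The covering step in
Lemma~\ref{lem:sparse} follows the density argument of McMullen
\cite{M87}*{Proposition 2.2}. Nakajima and Takahasi \cite{NT26} have
also replaced a deletion map by a direct measure estimate, for fixed
words inserted into Moran sets of conformal iterated function systems.
No result of these papers is used below.

Section~2 fixes the notation and isolates the three properties of the
metric that we need. Section~3 contains the construction and the proof
of Theorem~\ref{main1}. In Section~4 we check the three properties for
continued fractions and obtain Theorem~\ref{main2}.

\section{Preliminaries}

We write $\N=\{1,2,\dotsc\}$, and $\#(F)$ for the number of elements of
a finite set $F$.

\subsection{Hausdorff dimension}
The Hausdorff dimension $\dimh(K)$ of a subset $K$ of a metric space is
the infimum of those $s>0$ for which $K$ has countable covers $\{U_i\}$
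with $\sum_i\diam(U_i)^s$ arbitrarily small. Our lower bound comes from
the mass distribution principle (see \cite{F14}*{Section 4.1}).

\begin{lem}\label{lem:mass}
Let $\nu$ be a Borel probability measure on a metric space, let $K$ be
a Borel set with $\nu(K)=1$, and let $s,b,r_0>0$. Suppose that
$\nu(E)\leq br^s$ whenever $0<r\leq r_0$ and $E$ is a Borel set with
$\diam(E)\leq r$. Then $\dimh(K)\geq s$.
\end{lem}

\begin{proof}
If sets $U_i$ of diameter at most $r_0$ cover $K$, then
$1\leq\sum_i\nu(\overline{U_i})\leq b\sum_i\diam(U_i)^s$.
\end{proof}

\subsection{Full shifts and regular metrics}\label{sec:regular}
Let the alphabet $\A$ be either $\{1,\dotsc,N\}$ with $N\geq2$, or
$\N$. Give $\A$ the discrete topology and $\A^\N$ the product topology,
and let $\sigma(x_1x_2\dotsb)=x_2x_3\dotsb$. For a finite, possibly
empty, word $u$ of length $|u|$, the cylinder $[u]$ consists of the
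sequences that begin with $u$.

For $m\in\N$ let $W_m$ be the finite set of words of length $m$ with
symbols in $\A\cap[1,m]$. Define the \emph{truncation}
$\pi_m\colon\A^\N\to W_m$ by
\[
\pi_m(x)=\bigl(\min\{x_1,m\},\dotsc,\min\{x_m,m\}\bigr).
\]
Note that $\pi_m(x)=w$ whenever $w\in W_m$ and $x\in[w]$.

We call a compatible metric $\rho$ on $\A^\N$ \emph{regular} if there
are a Borel probability measure $\mu$ and a constant $c\geq1$ such that
\begin{enumerate}
\item[(H1)] $\mu(E)\leq\diam(E)$ for every Borel set $E$, and
$\diam([u])\leq2^{-|u|}$ for every word $u$;
\item[(H2)] $\mu([ua])\geq\mu([u])/(ca^2)$ for every word $u$ and every
$a\in\A$;
\item[(H3)] $\rho(x,y)\leq1/m$ whenever $m\geq c$ and
$\pi_m(x)=\pi_m(y)$.
\end{enumerate}
By (H2), every cylinder has positive measure.

\section{Multiply Xiong chaotic sets in full shifts}

In this section $\rho$ is a regular metric on $\A^\N$, with $\mu$ and
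$c$ as above.

\subsection{Prescribing a sparse set of symbols}
We first show that a sparse set of symbols can be dictated by the
preceding ones, in an arbitrary way, provided that the dictated values
are not too large.

\begin{lem}\label{lem:sparse}
Let $D\subset\N$ satisfy $\#(D\cap[1,n])=o(n/\log n)$. For each
$i\in D$ let $f_i\colon\A^{i-1}\to\A\cap[1,i]$ be any map, and put
\[
C=\{x\in\A^\N\colon x_i=f_i(x_1\dotsb x_{i-1})
\text{ for all but finitely many }i\in D\}.
\]
Then $\dimh(C\cap[w])\geq1$ for every word $w$.
\end{lem}

\begin{proof}
Extend $w$ to a random infinite sequence, one symbol at a time. Suppose
that a word $u$ of length $i-1$ has been obtained. If $i\in D$, append
$f_i(u)$. If $i\notin D$, append $a\in\A$ with probability
$\mu([ua])/\mu([u])$. Let $\nu$ be the law of this sequence. It gives
full measure to the Borel set $C\cap[w]$.

For $|u|=|w|$ the ratio $\nu([u])/\mu([u])$ is at most $1/\mu([w])$.
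Appending a symbol at a position $i\notin D$ does not change this
ratio. At a position $i\in D$ the ratio either becomes zero or, by
(H2), is multiplied by at most $ci^2$. Hence for every word $u$ of
length $n>|w|$,
\begin{equation}\label{eq:ratio}
\nu([u])\leq M_n\,\mu([u]),\qquad\text{where }
M_n=\frac{(cn^2)^{\#(D\cap[1,n])}}{\mu([w])}.
\end{equation}
Fix $0<\varepsilon<1$. Since $\log M_n=o(n)$, there is $n_0>|w|$ such
that $M_n\leq2^{\varepsilon n}$ for all $n\geq n_0$.

Let $0<r\leq2^{-n_0}$ and let $E$ be a Borel set with $\diam(E)\leq r$.
Choose $n\geq n_0$ with $2^{-n-1}<r\leq2^{-n}$, and let $V$ be the
union of the cylinders $[u]$ with $|u|=n$ that meet $E$. By (H1),
$\mu(V)\leq\diam(V)\leq r+2\cdot2^{-n}\leq5r$. Summing
\eqref{eq:ratio} over these disjoint cylinders gives
\[
\nu(E)\leq\nu(V)\leq M_n\,\mu(V)\leq2^{\varepsilon n}\cdot5r
\leq5r^{1-\varepsilon}.
\]
Thus $\dimh(C\cap[w])\geq1-\varepsilon$ by Lemma~\ref{lem:mass}, and
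$\varepsilon$ was arbitrary.
\end{proof}

\subsection{The construction}
Both theorems are special cases of the next statement.

\begin{prop}\label{prop:main}
For every $z\in\A^\N$ there is a multiply Xiong chaotic set
$C\subset\MProx(z,\sigma)$ such that $\dimh(C\cap U)\geq1$ for every
non-empty open set $U$.
\end{prop}

\begin{proof}
A \emph{rule of order $m$} is a map
$\varphi\colon W_m\times\{1,\dotsc,m\}\to W_m$. There are finitely many
rules of each order. List all rules as
$\varphi_1,\varphi_3,\varphi_5,\dotsc$, first those of order $1$, then
those of order $2$, and so on. For even $k$, let $\varphi_k$ be the
rule of order $k$ given by
$\varphi_k(w,j)=\pi_k(\sigma^{j\cdot k!}z)$. Write $m_k$ for the order
of $\varphi_k$, so that $m_k\leq k$ for all $k$.

Let $C$ be the set of all $x\in\A^\N$ such that, for every sufficiently
large $k$,
\begin{equation}\label{eq:C}
\sigma^{j\cdot k!}x\in\bigl[\varphi_k(\pi_{m_k}(x),j)\bigr],
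\qquad j=1,\dotsc,m_k.
\end{equation}

\medskip
\noindent\textbf{Dimension.}
Condition \eqref{eq:C} prescribes the symbols of $x$ at the positions
in
\[
D_k=\{j\cdot k!+t\colon 1\leq j,t\leq m_k\}.
\]
Since $m_k\leq k\leq k!$, these $m_k^2$ positions are distinct and lie
in $(k!,(k+1)!]$. In particular the sets $D_k$ are pairwise disjoint.
The symbol prescribed at $i\in D_k$ is at most $m_k$ and depends only
on $x_1\dotsb x_{m_k}$, and $m_k<i$. So $C$ has the form described in
Lemma~\ref{lem:sparse}, with $D=\bigcup_kD_k$. If $D_k$ meets $[1,n]$,
then $2^{k-1}\leq k!<n$, and therefore
\[
\#(D\cap[1,n])\leq(1+\log_2n)^3.
\]
Every non-empty open set $U$ contains a cylinder, so the lemma gives
$\dimh(C\cap U)\geq1$. In particular $C$ has more than one point.

\medskip
\noindent\textbf{Proximality.}
Let $x\in C$. For all large even $k$ and all $1\leq j\leq k$, condition
\eqref{eq:C} gives
$\pi_k(\sigma^{j\cdot k!}x)=\pi_k(\sigma^{j\cdot k!}z)$, and so
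$\rho(\sigma^{j\cdot k!}x,\sigma^{j\cdot k!}z)\leq1/k$ by (H3). Hence
$x\in\MProx(z,\sigma)$.

\medskip
\noindent\textbf{Chaos.}
Let $A\subset C$ and let $g_1,\dotsc,g_d\colon A\to\A^\N$ be
continuous. For each $m\geq d$ and each $w\in\pi_m(A)$, pick a point
$y_w\in A$ with $\pi_m(y_w)=w$. As every rule of order $m$ is on our
list, there is an odd index $k(m)$ such that $\varphi_{k(m)}$ has order
$m$ and
\[
\varphi_{k(m)}(w,j)=\pi_m(g_j(y_w))
\qquad\text{for all $w\in\pi_m(A)$ and $1\leq j\leq d$.}
\]
The list is arranged by order, so the integers $n_m=k(m)!$ are strictly
increasing.

Fix $x\in A$ and $1\leq j\leq d$, and put $y^{(m)}=y_{\pi_m(x)}\in A$.
Then $\pi_m(y^{(m)})=\pi_m(x)$, and for large $m$ condition
\eqref{eq:C} gives $\pi_m(\sigma^{j\cdot n_m}x)=\pi_m(g_j(y^{(m)}))$.
By (H3), for large $m$,
\[
\rho(y^{(m)},x)\leq\frac1m\qquad\text{and}\qquad
\rho\bigl(\sigma^{j\cdot n_m}x,\,g_j(y^{(m)})\bigr)\leq\frac1m.
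\]
Since $g_j$ is continuous at $x$, we conclude that
$\sigma^{j\cdot n_m}x\to g_j(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Here $\Sigma_N=\{1,\dotsc,N\}^\N$, and for $x\neq y$ the metric is
$\rho(x,y)=N^{-n}$, where $n$ is the length of the longest common
prefix of $x$ and $y$. Take $c=N$, and let $\mu$ be the uniform
Bernoulli measure, so that $\mu([u])=\diam([u])=N^{-|u|}$.

Points have measure zero, and a set of diameter $N^{-n}$ lies in a
cylinder $[u]$ with $|u|=n$. This gives (H1), and (H2) is immediate.
For $m\geq N$ the word $\pi_m(x)$ is just $x_1\dotsb x_m$, so (H3)
follows from $N^{-m}\leq1/m$. Finally $\dimh(\Sigma_N)\leq1$, because
$\Sigma_N$ is covered by $N^n$ cylinders of diameter $N^{-n}$ for each
$n$. The theorem now follows from Proposition~\ref{prop:main}.\qed

\section{Multiply Xiong chaotic sets in the Gauss system}

\subsection{Continued fractions}
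We use two textbook facts (see \cite{K64}). First, sending an
irrational $x\in[0,1)$ to its sequence of partial quotients
$x_n=\lfloor1/T^{n-1}x\rfloor$ is a homeomorphism onto $\N^\N$ which
carries $T$ to $\sigma$. We identify the two spaces, keeping the
Euclidean metric and the Lebesgue measure $\mu$. Second, for a word
$u=a_1\dotsb a_n$, the cylinder $[u]$ is the set of irrationals in an
interval, and
\begin{equation}\label{eq:length}
\mu([u])=\diam([u])=\frac{1}{q_n(q_n+q_{n-1})},
\end{equation}
where $q_{-1}=0$, $q_0=1$ and $q_i=a_iq_{i-1}+q_{i-2}$.

\subsection{Proof of Theorem~\ref{main2}}
Since $\dimh([0,1)\setminus\Q)\leq1$, it is enough by
Proposition~\ref{prop:main} to verify (H1)--(H3). We take $c=3$.

Let $u$ be a word of length $n\geq0$, let $a\in\N$, and write $q=q_n$
and $q'=q_{n-1}$, so that $0\leq q'\leq q$. By \eqref{eq:length},
\[
\frac{\mu([ua])}{\mu([u])}
=\frac{q+q'}{aq+q'}\cdot\frac{q}{(a+1)q+q'}.
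\]
The first factor lies between $1/a$ and $1$, and the second lies
between $1/(3a)$ and $1/2$. The lower bounds give (H2). The upper
bounds give $\diam([u])=\mu([u])\leq2^{-|u|}$ by induction. As the
Lebesgue measure of a set is at most its diameter, (H1) holds.

For (H3), suppose that $\pi_m(x)=\pi_m(y)$. If $x$ and $y$ share their
first $m$ partial quotients, then $|x-y|\leq2^{-m}\leq1/m$. Otherwise
their longest common prefix has some length $n<m$. The distinct numbers
$x_{n+1}$ and $y_{n+1}$ have the same truncation, so both are at least
$m$, and hence $T^nx,T^ny\in(0,1/m)$. Two points $s,t$ with the same
first partial quotient satisfy $|Ts-Tt|=|1/s-1/t|\geq|s-t|$. Applying
this $n$ times, we get $|x-y|\leq|T^nx-T^ny|<1/m$.\qed

\begin{remark}
It matters that \eqref{eq:C} copies truncated partial quotients of $z$
rather than the true ones. Take $z_n=2^{n^2}$, and let $F$ be the set
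of $x$ with $x_n=z_n$ for infinitely many $n$. For each $n_0$, the
cylinders $[uz_n]$ with $|u|=n-1$ and $n\geq n_0$ cover $F$. Since
$q_n\geq a_1\dotsb a_n$, formula \eqref{eq:length} shows that for
$s>1/2$ the $s$-th powers of their diameters add up to at most
\[
\sum_{n\geq n_0}\Bigl(\sum_{a\geq1}a^{-2s}\Bigr)^{n-1}2^{-2sn^2},
\]
which tends to zero as $n_0\to\infty$. Thus $\dimh(F)\leq1/2$. The
construction sketched for countable alphabets in the arXiv version of
\cite{LLX} copies blocks of $z$ unchanged, so for such $z$ it needs a
modification of this kind. The proof above places no restriction
on~$z$.
\end{remark}

\begin{bibsection}
\begin{biblist}

\bib{F14}{book}{
  author={Falconer, Kenneth},
  title={Fractal geometry: mathematical foundations and applications},
  edition={3},
  publisher={John Wiley \& Sons, Chichester},
  date={2014},
}

\bib{HLYZ17}{article}{
  author={Huang, Wen},
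  author={Li, Jian},
  author={Ye, Xiangdong},
  author={Zhou, Xiaoyao},
  title={Positive topological entropy and $\Delta$-weakly mixing sets},
  journal={Adv. Math.},
  volume={306},
  date={2017},
  pages={653--683},
}

\bib{J28}{article}{
  author={Jarn\'{\i}k, Vojt\v{e}ch},
  title={Zur metrischen Theorie der diophantischen Approximationen},
  journal={Prace Mat.-Fiz.},
  volume={36},
  date={1928},
  pages={91--106},
}

\bib{K64}{book}{
  author={Khinchin, A. Ya.},
  title={Continued fractions},
  publisher={University of Chicago Press, Chicago},
  date={1964},
}

\bib{LLX}{article}{
  author={Li, Jian},
  author={L\"u, Jie},
  author={Xiao, Yuanfen},
  title={The Hausdorff dimension of multiply Xiong chaotic sets},
  journal={Ergodic Theory Dynam. Systems},
  volume={40},
  date={2020},
  note={arXiv:1904.00652},
}

\bib{LL17}{article}{
  author={Liu, Weibin},
  author={Li, Bing},
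  title={Chaotic and topological properties of continued fractions},
  journal={J. Number Theory},
  volume={174},
  date={2017},
  pages={369--383},
}

\bib{M87}{article}{
  author={McMullen, Curt},
  title={Area and Hausdorff dimension of Julia sets of entire functions},
  journal={Trans. Amer. Math. Soc.},
  volume={300},
  date={1987},
  pages={329--342},
}

\bib{NT26}{article}{
  author={Nakajima, Yuto},
  author={Takahasi, Hiroki},
  title={Fractal transference principle for conformal iterated function
    systems},
  date={2026},
  note={Preprint, arXiv:2610.37119},
}

\bib{WT07}{article}{
  author={Wu, ChunLan},
  author={Tan, Feng},
  title={Hausdorff dimension of a chaotic set of shift in a countable
    symbolic space},
  journal={J. South China Normal Univ. Natur. Sci. Ed.},
  date={2007},
  number={4},
  pages={11--16},
}

\bib{X95}{article}{
  author={Xiong, JinCheng},
  title={Hausdorff dimension of a chaotic set of shift of a symbolic
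    space},
  journal={Sci. China Ser. A},
  volume={38},
  date={1995},
  pages={696--708},
}

\bib{XY91}{article}{
  author={Xiong, JinCheng},
  author={Yang, ZhongGuo},
  title={Chaos caused by a topologically mixing map},
  conference={
    title={Dynamical systems and related topics},
    address={Nagoya},
    date={1990},
  },
  book={
    series={Adv. Ser. Dynam. Systems},
    volume={9},
    publisher={World Sci. Publ., River Edge, NJ},
  },
  date={1991},
  pages={550--572},
}

\bib{Z26}{article}{
  author={Zhang, Xinyun},
  title={Full topological entropy of Xiong chaotic sets beyond the
    specification property},
  date={2026},
  note={Preprint, arXiv:2608.29171},
}

\end{biblist}
\end{bibsection}
\end{document}
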